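\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\def\1{{\mathbf 1}}
\def\w{\wedge}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Cu{{\mathcal C}}
\def\GZ{{\mathcal{GZ}}}
\def\B{{\mathcal B}}
\def\U{{\mathcal U}}
\def\Ok{{\mathcal O}}
\def\bu{\bullet}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LIM}{LIM}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Nonproper intersection products of closed positive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
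Andersson, Eriksson, Samuelsson Kalm, Wulcan and Yger constructed a product of
generalized cycles in $\P^n$ that has the local intersection numbers as its
multiplicities and obeys B\'ezout's theorem. We extend this product to all closed
positive currents, with no assumption on their bidegrees, singularities or relative
position, and we determine when equality holds in the B\'ezout inequality. The
extension depends on the choice of a generalized limit. We show that such a
nonconstructive choice is unavoidable: no additive and local product that satisfies
B\'ezout's formula is Borel measurable. We also obtain a product on compact K\"ahler
manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z_1,\ldots,Z_r$, $r\ge2$, be subvarieties of $\P^n$. When they do not meet
properly, their intersection is described globally by the St\"uckrad-Vogel cycle,
see \cite{FOV}, and locally by Tworzewski's intersection numbers
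$\epsilon_\ell(Z_1,\ldots,Z_r,x)$, \cite{Twor}. The two descriptions were united by
Andersson, Eriksson, Samuelsson Kalm, Wulcan and Yger. They introduced the group
$\GZ(\P^n)$ of \emph{generalized cycles}, generated by direct images of products of
Chern forms, and a quotient $\B(\P^n)$ of it, \cite{aeswy1}. By
\cite[Theorem~1.1]{aeswy2} there is a product $\mu_1\bu\cdots\bu\mu_r$ on $\B(\P^n)$
whose multiplicities are the local intersection numbers, and whose degree is the
product of the degrees provided that the expected dimension is nonnegative. Products
of generalized cycles on other manifolds were later found by Andersson, Samuelsson
Kalm and Wulcan, \cite{asw}.

Generalized cycles are very special currents; for instance, their Lelong numbers are
integers. For general closed positive currents, Dinh and Sibony, \cite{DS18}, defined
\emph{density currents} on the normal bundle of the diagonal. These are in general not
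unique. Under a uniqueness and minimality assumption they give the \emph{Dinh-Sibony
product} $T_1\curlywedge\cdots\curlywedge T_r$, which extends the classical wedge
products, \cite{KV}; see \cite{Ahn,Ng} for further sufficient conditions. Density
currents were recently used in \cite{BDG} to prove a B\'ezout inequality, up to a
constant, for analytic sets in K\"ahler manifolds.

Our aim is to prove the main theorem of \cite{aeswy2} for all closed positive currents.
Let $Y$ be a compact K\"ahler manifold, let $\Cu_k(Y)$ be the real vector space spanned
by the closed positive currents of dimension $k$, i.e., of bidimension $(k,k)$, and let
$\Cu(Y)=\oplus_k\Cu_k(Y)$. As in \cite{Dem}, \emph{positive} means weakly positive. The
Lelong number $\mult_x$ and, on $\P^n$, the degree extend by linearity. We write
$(\ \ )_\ell$ for the component of dimension $\ell$.

We fix once and for all a \emph{generalized limit} $\LIM$, that is, a positive linear
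functional on the bounded real sequences that extends the usual limit. Using it we
define, in Section~\ref{segre}, local intersection numbers
$\epsilon_\ell(T_1,\ldots,T_r,x)$ for $T_j\in\Cu(Y)$. They only depend on the germs of
the $T_j$ at $x$, they are invariant under local biholomorphisms and embeddings, and
for (generalized) cycles they are the usual ones.

We call $(T_1,\ldots,T_r)$ a \emph{positive tuple} if the $T_j$ are nonzero closed
positive currents of pure dimensions and all but at most one of them are strongly
positive. Given a positive tuple on $\P^n$, let $\widehat T_j$ be the pullback of $T_j$
to $\C^{n+1}_{x^j}\setminus\{0\}$, and let $\kappa$ be the largest integer such that
\[
\Big(dd^c\sum_{i<j}|x^i-x^j|^2\Big)^\kappa\w
(\widehat T_1\times\cdots\times\widehat T_r)\ne0 .
\]
Besides the expected dimension $\rho$ we then have a number $\rho^*$:
\begin{equation}\label{rho}
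\rho=\sum_1^r\dim T_j-(r-1)n,\qquad \rho^*=\sum_1^r\dim T_j+r-1-\kappa .
\end{equation}
Since the Hermitian form above has rank $(r-1)(n+1)$, we have
$\rho^*\ge\max(\rho,-1)$. For irreducible varieties, $\rho^*$ is the dimension of the
intersection of their projective tangent spaces at independent generic points.

\begin{thm}\label{main}
There is a commutative, $\R$-multilinear, $U(n+1)$-equivariant mapping
\[
\Cu(\P^n)\times\cdots\times\Cu(\P^n)\to\Cu(\P^n),\qquad
T_1,\ldots,T_r\mapsto T_1\bu\cdots\bu T_r,
\]
such that the following holds for $T_j$ of pure dimensions.

\smallskip\noindent
(i) We have $\GZ(\P^n)\subset\Cu(\P^n)$. A product of generalized cycles is a
generalized cycle, independent of $\LIM$, that represents their product in $\B(\P^n)$.

\smallskip\noindent
(ii) The support of $T_1\bu\cdots\bu T_r$ is contained in $\cap_j\supp T_j$, and
\begin{equation}\label{mult}
\mult_x(T_1\bu\cdots\bu T_r)_\ell=\epsilon_\ell(T_1,\ldots,T_r,x),
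\quad x\in\P^n,\ \ell\ge0 .
\end{equation}

\noindent
(iii) If $\rho\ge0$, then the product has no components of dimension less than $\rho$,
and its degree is $\prod_j\deg T_j$.

\smallskip\noindent
(iv) For a positive tuple the product is positive,
\begin{equation}\label{lower}
\sum_\ell\epsilon_\ell(T_1,\ldots,T_r,x)\ge\prod_1^r\mult_xT_j,
\end{equation}
and
\begin{equation}\label{bezout}
\deg(T_1\bu\cdots\bu T_r)\le\prod_1^r\deg T_j .
\end{equation}
Equality holds in \eqref{bezout} if and only if $\rho^*\ge0$. In that case $\rho^*$ is
the smallest dimension of a nonzero component of the product.

\smallskip\noindent
(v) If the Dinh-Sibony product of a positive tuple exists, then it equals
$T_1\bu\cdots\bu T_r$.
\end{thm}

For cycles the criterion for equality in \eqref{bezout} follows from the refined
B\'ezout theorem and Terracini's lemma, see \cite{FOV}. An analogue of \eqref{lower}
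for density currents is \cite[Corollary~2.6]{SuVu}. One cannot allow two merely weakly
positive factors in (iv), not even for generalized cycles, see Example~\ref{weak}. That
the product is nevertheless defined for such factors rests on
Proposition~\ref{strong}: each closed positive current on a compact K\"ahler manifold
is a difference of closed strongly positive currents.

The degrees of the components of the product do not depend on $\LIM$, but in general
the components and their multiplicities do. One would of course prefer a product given
by an ordinary limit of regularizations, as in \cite{aeswy2}. Such a product would be
Borel measurable for the weak topology, and our second result rules this out, already
when one factor is a fixed plane.

\begin{thm}\label{borel}
Assume that $d_1,d_2<n\le d_1+d_2$, and let $P\subset\P^n$ be a plane of dimension
$d_2$. Let $\Phi\colon\Cu_{d_1}(\P^n)\to\Cu(\P^n)$ be any additive mapping such that
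\[
\supp\Phi(T)\subset P\cap\supp T,\qquad \deg\Phi(T)=\deg T
\]
for all $T$. Then the restriction of $\Phi$ to the positive currents is not Borel
measurable. If $d_1+d_2=n$, then neither is the function $T\mapsto\mult_a\Phi(T)_0$,
for any $a\in P$.
\end{thm}

For two factors we deduce that the $\bu$-product on $\Cu_{d_1}\times\Cu_{d_2}$ is
independent of $\LIM$ precisely when $d_1$ or $d_2$ is $0$ or $n$, see
Corollary~\ref{dich}.

Applied to currents on a submanifold of $\P^n$, Theorem~\ref{main} extends the product
of \cite[Theorem~1.2]{asw}. On compact K\"ahler manifolds we can also extend the
product of \cite[Theorem~1.1]{asw}.

\begin{thm}\label{kahler}
Let $Y$ be a compact K\"ahler manifold of dimension $n$. There is a commutative
multilinear product $T_1\diamond\cdots\diamond T_r$ on $\Cu(Y)$ that has property (ii)
of Theorem~\ref{main}, and whose component of dimension $\rho$ represents the cup
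product of the cohomology classes of the $T_j$. For two generalized cycles it
represents the product $\diamond_Y$ in \cite{asw}.
\end{thm}

The paper is organized as follows. In Section~\ref{prel} we discuss multiplicities and
the space $\Cu(Y)$. In Sections~\ref{segre} and~\ref{vogel} we extend the Segre and
St\"uckrad-Vogel currents of \cite{aeswy1} to this space. Theorems~\ref{kahler},
\ref{main} and~\ref{borel} are proved in Sections~\ref{kahlersec}, \ref{bulletsec}
and~\ref{borelsec}, respectively. Section~\ref{examples} contains two examples.

\section{Preliminaries}\label{prel}

In this section $(X,\omega_X)$ is a connected compact K\"ahler manifold of dimension
$N$. We let $d^c=(\partial-\bar\partial)/4\pi i$, and we refer to
\cite[Chapter~III]{Dem} for standard facts about positive currents. Inequalities
between forms or currents are meant in the weak sense.

Recall that $S\times T$ is positive if $S$ is positive and $T$ is strongly positive. A
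closed current of order zero with support on a submanifold is the direct image of a
current on that submanifold, and we identify the two. If $R$ is a closed
$(p,p)$-current of order zero, supported on the zero set of a holomorphic tuple
$\sigma$, then
\begin{equation}\label{kill}
dd^c|\sigma|^2\w R=dd^c(|\sigma|^2R)=0 .
\end{equation}

If $R_\lambda$, $\lambda=1,2,\ldots$, are currents with locally uniformly bounded mass,
then $\phi\mapsto\LIM\langle R_\lambda,\phi\rangle$ is a current $\LIM R_\lambda$ of
order zero. This operation is linear and preserves positivity. It commutes with $d$,
with restriction to open sets, with multiplication by smooth forms and with proper
direct images. Notice that positive currents $R_\lambda$ have locally uniformly bounded
mass as soon as $\langle R_\lambda,\phi\rangle$ is bounded for each test form $\phi$.

\subsection{Multiplicities}
A \emph{kernel of order} $k\ge0$ is a smooth nonincreasing function
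$f\colon[0,\infty)\to[0,\infty)$ such that $f(s)=O(s^{-k-1})$ at infinity and
$-\int_0^\infty s^kf'(s)\,ds=1$. We set
\[
K_f(\psi)=f(\psi)(dd^c\psi)^k .
\]
The regularizations in \cite{aeswy2} correspond to the kernels $(1+s)^{-k-1}$. We shall
often use the kernels $e^{-s}/k!$, because the form
\[
G(\psi):=\sum_{k\ge0}e^{-\psi}(dd^c\psi)^k/k!
\]
satisfies
\begin{equation}\label{exp}
G(\psi_1+\psi_2)=G(\psi_1)\w G(\psi_2).
\end{equation}

Let $T$ be a closed positive current of dimension $d$ near the ball
$\{|w|^2\le s_0\}\subset\C^N$. Then
$n_T(s)=s^{-d}\int_{|w|^2<s}(dd^c|w|^2)^d\w T$ decreases to $\mult_0T$ as $s$ decreases
to $0$. If $f$ is a kernel of order $d$, then by Fubini's theorem
\begin{equation}\label{fub}
\int_{|w|^2<s_0}K_f(\lambda|w|^2)\w T=(\lambda s_0)^df(\lambda s_0)n_T(s_0)
-\int_0^{\lambda s_0}s^df'(s)n_T(s/\lambda)\,ds .
\end{equation}
Thus, if $0\le\chi\le1$ is a cutoff function that is $1$ near $0$,
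\begin{equation}\label{lelong}
\mult_0T=\lim_{\lambda\to\infty}\int\chi K_f(\lambda|w|^2)\w T
=\lim_{\lambda\to\infty}\int\chi G(\lambda|w|^2)\w T .
\end{equation}
In particular, by \eqref{exp}, the multiplicity of $S\times T$ is the product of the
multiplicities of $S$ and $T$.

\begin{lma}\label{zero}
Let $R$ be a difference of closed positive currents of dimension $\ell$ near $0$.
Assume that $R=dd^cU$, where $-S\le U\le S$ for a closed positive current $S$. Then
$\mult_0R=0$.
\end{lma}

\begin{proof}
Let $v_\delta=\log(|w|^2+\delta)$. If $T$ is closed and positive of dimension $d$, then
by Stokes' theorem, cf.\ \cite[Section~III.5]{Dem},
\begin{equation}\label{stokes}
\int_{|w|^2<s}(dd^cv_\delta)^d\w T=\Big(\frac{s}{s+\delta}\Big)^dn_T(s).
\end{equation}
Take $\chi$ with small support. There $0\le v_\delta/\log\delta\le1$ for small $\delta$.
As $\delta\to0$, this quotient tends uniformly to $1$ on $\{|w|^2<C\delta\}$ and to $0$
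on $\{|w|^2\ge s\}$, for any fixed $C,s>0$. By \eqref{stokes} and linearity, therefore,
\[
\mult_0R=\lim_{\delta\to0}\frac1{\log\delta}\int\chi v_\delta(dd^cv_\delta)^\ell\w R .
\]
The integral equals $\int\chi(dd^cv_\delta)^{\ell+1}\w U+O(1)$, and this is bounded by
\eqref{stokes} applied to $S$.
\end{proof}

\subsection{The space $\Cu(X)$}
The proof of the next result adapts the combination of the Hahn-Banach theorem and
Yau's theorem that Xiao, \cite{Xiao}, and Popovici, \cite{Pop}, used for transcendental
Morse inequalities.

\begin{prop}\label{strong}
Each closed positive current on $X$ is a difference of two closed strongly positive
currents.
\end{prop}

\begin{proof}
Assume that $\int\omega_X^N=1$. We first consider a smooth closed positive $(p,p)$-form
$\alpha$, of mass $a=\int\alpha\w\omega_X^{N-p}$. Let $E$ be the space of smooth real
$(N-p,N-p)$-forms and let $F$ be the subspace of $dd^c$-closed forms. We claim that
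there is a constant $C$, only depending on $N$, such that
\begin{equation}\label{rkt}
\int\alpha\w\phi\le Ca\int\Omega\w\omega_X^p
\quad\text{if}\quad\phi\in E,\ \Omega\in F,\ 0\le\phi\le\Omega .
\end{equation}
Let $\nu$ be the positive part of $\alpha\w\phi$, let $I=\int\nu$, and let $\delta>0$.
There is a smooth volume form that dominates $\nu$ and has mass $I+\delta$. By Yau's
theorem, \cite{Yau}, it is $(I+\delta)\beta^N$ for a K\"ahler form
$\beta=\omega_X+dd^c\varphi$. At each point the norm of a positive form with respect to
$\beta$ is at most a dimensional constant times its trace. Hence
\[
\Big(\frac{\nu}{\beta^N}\Big)^2\le(I+\delta)\frac{\nu}{\beta^N}
\le(I+\delta)\,C\,\frac{\alpha\w\beta^{N-p}}{\beta^N}\cdot
\frac{\Omega\w\beta^p}{\beta^N}.
\]
Take square roots and integrate against $\beta^N$. Since $\alpha$ and $\Omega$ are
$dd^c$-closed, the Cauchy-Schwarz inequality gives
$I^2\le(I+\delta)Ca\int\Omega\w\omega_X^p$, and \eqref{rkt} follows.

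Let $\Gamma\subset E\times\R$ be the convex cone of all $(\Omega,s)$ such that
$s\le\int\alpha\w\phi$ for some $\phi\in E$ with $0\le\phi\le\Omega$. By \eqref{rkt},
the functional $(\Omega,s)\mapsto Ca\int\Omega\w\omega_X^p-s$ on $F\times\R$ is
nonnegative on $\Gamma\cap(F\times\R)$. Moreover $\Gamma+F\times\R=E\times\R$, since
$\omega_X^{N-p}\in F$. By M.~Riesz's extension theorem the functional has a linear
extension $(\Omega,s)\mapsto S(\Omega)-s$ that is nonnegative on $\Gamma$. Taking
$\phi=0$ and $\phi=\Omega$ we see that $S$ and $S-\alpha$ are nonnegative on all
positive forms, so they are strongly positive currents. The forms
$\bar\partial\gamma+\partial\bar\gamma$ in $E$ belong to $F$ and are annihilated by $S$,
so $S$ is closed. Thus $\alpha=S-(S-\alpha)$ is a difference of closed strongly positive
currents of mass at most $Ca$.

By \cite[Theorem~1.1]{DS04}, each closed positive current is a weak limit of forms
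$\alpha_k^+-\alpha_k^-$, where $\alpha_k^\pm$ are smooth, closed, positive, and of
bounded mass. (The regularizing forms used there are strongly positive, so this holds
for either notion of positivity. On $\P^n$ it is enough to average over automorphisms.)
The proposition now follows by weak compactness.
\end{proof}

It follows that $T_1\times\cdots\times T_r\in\Cu(X^r)$ if $T_j\in\Cu(X)$.

Recall that $\GZ(X)$ is generated by the currents $\tau_*\alpha$, where
$\tau\colon W\to X$ is a holomorphic mapping from a connected compact manifold and
$\alpha$ is a product of components of Chern forms. The manifold $W$ need not be
K\"ahler, so the following result requires a proof.

\begin{prop}\label{gz}
We have $\GZ(X)\subset\Cu(X)$.
\end{prop}

\begin{proof}
Let $\alpha$ have bidegree $(k,k)$; we may assume that $k\ge1$. It suffices to find a
closed positive current $S$ such that $\tau_*\alpha\ge-S$. Let $V=\tau(W)$ and
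$m=\dim W-\dim V$. By Hironaka's flattening theorem, \cite{Hir}, and resolution of
singularities, there is a composition of blow-ups $V'\to V$, with $V'$ a compact
K\"ahler manifold, such that the fibres of the strict transform $\tau'\colon W'\to V'$
have dimension at most $m$. Here $W'\subset W\times V'$ is a modification of $W$, so we
may replace $\alpha$ by its pullback to $W'$.

Near a given point in $W'$ we can choose $m$ holomorphic functions $g$ such that
$\Pi=(\tau',g)$ is a finite branched covering from a small neighborhood onto a
coordinate ball $B=\{|y|<1\}$ in $V'\times\P^m$. By a partition of unity, and by taking
direct images to $X$, it is enough to bound $\Pi_*(\chi\alpha)$ from below by minus a
closed positive current on $V'\times\P^m$, when $\chi$ is a smooth function with support
over $B/2$.

Let $\varphi$ be the squared norm in local coordinates on $W\times V'$. Then
$\chi\alpha\ge-C(dd^c\varphi)^k$. The sum $\psi$ of the values of $\varphi$ on the
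fibres of $\Pi$ is a bounded nonnegative plurisubharmonic function on $B$. Outside the
branch locus, $dd^c\psi=\sum\beta_i$, where $\beta_i\ge0$ are the local direct images of
$dd^c\varphi$, and $\sum\beta_i^k\le(\sum\beta_i)^k$. Since $\Pi_*(\chi\alpha)$ has no
mass on the branch locus, we get $\Pi_*(\chi\alpha)\ge-C(dd^c\psi)^k$, with a
Bedford-Taylor product on the right.

For large $C'$, the function $\max(\psi,C'(|y|^2-1/4))$ equals $\psi$ on $B/2$ and is
smooth for $|y|>2/3$. Multiply it by a cutoff function that is $1$ for $|y|\le3/4$. We
get a bounded function $\tilde\psi$ on $V'\times\P^m$ such that
$\beta+dd^c\tilde\psi\ge0$ for some K\"ahler form $\beta$. The closed positive current
$(\beta+dd^c\tilde\psi)^k$ dominates $(dd^c\psi)^k$ on $B/2$.
\end{proof}

By \eqref{lelong}, the multiplicities of a generalized cycle, as defined in
\cite[Section~2.5]{aeswy2}, are its Lelong numbers as an element of $\Cu(X)$.

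\section{Segre currents and local intersection numbers}\label{segre}

Let $Z$ be a submanifold of positive codimension in $X$, let $\pi\colon X'\to X$ be the
blow-up along $Z$, and let $D=\pi^{-1}Z$. Let $\sigma^0$ be the section of $\Ok(D)$ that
defines $D$. Given a Hermitian metric on $\Ok(D)$, let $\theta$ be minus its first Chern
form, so that $\theta=dd^c\log|\sigma^0|^2$ outside $D$. After scaling $\omega_X$ we can
choose the metric so that $\pi^*\omega_X+\theta$ is a K\"ahler form.

\subsection{Intersection with the exceptional divisor}
The use of strict transforms and the cohomological mass bounds below go back to
\cite{DS18}. The relation between tangent currents and limits of Monge-Amp\`ere type is
studied in \cite{Ahn,Ng}.

\begin{lma}\label{divisor}
Let $T$ be a closed positive current on $X$. Its pullback to $X'\setminus D$ extends by
zero to a closed positive current $T'$ on $X'$. There is a closed positive current
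$D\cdot T'$ with support on $D$, cohomologous to $c_1(\Ok(D))\w T'$, such that
\begin{equation}\label{DT}
D\cdot T'=\LIM dd^c\log(1+\lambda|h|^2)\w T'
\end{equation}
for each local equation $h$ of $D$.
\end{lma}

\begin{proof}
Let $d=\dim T$, and let $u_t$ be a regularized maximum of $\log|\sigma^0|^2$ and $-t$.
It is a smooth function on $X$, and $\omega_X+dd^cu_t\ge0$. Letting $t\to\infty$ we get
\[
\int_{X'\setminus D}(\pi^*\omega_X+\theta)^d\w\pi^*T
\le\liminf\int_X(\omega_X+dd^cu_t)^d\w T=\int_X\omega_X^d\w T .
\]
Thus $T'$ exists, and it is closed by the Skoda-El~Mir theorem.

Let $F$ be a smooth function on $[0,\infty)$ such that $F(s)-\log s$ has a finite limit
at infinity, and let $\psi$ be a smooth function. The functions
$F(\lambda|h|^2e^\psi)-\log(1+\lambda|h|^2)$ are locally uniformly bounded, and outside
$D$ they tend to $\psi$ plus a constant. Since $T'$ is closed and has no mass on $D$,
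dominated convergence gives
\begin{equation}\label{key}
dd^cF(\lambda|h|^2e^\psi)\w T'
=\big(dd^c\log(1+\lambda|h|^2)+dd^c\psi\big)\w T'+o(1),
\end{equation}
where $o(1)$ tends weakly to $0$ as $\lambda\to\infty$. In particular,
\begin{equation}\label{glob}
dd^c\log(1+\lambda|h|^2)\w T'
=\big(dd^c\log(1+\lambda|\sigma^0|^2)-\theta\big)\w T'+o(1).
\end{equation}
The first term on the right is globally defined and cohomologous to
$c_1(\Ok(D))\w T'$. It has bounded mass, since it becomes positive when we add
$(\pi^*\omega_X+\theta)\w T'$. Hence the positive currents on the left have locally
bounded mass, and \eqref{DT} defines a global closed positive current in the stated
class. It vanishes outside $D$, since $dd^c\log(1+\lambda|h|^2)\to0$ locally uniformly
there.
\end{proof}

Both $T'$ and $D\cdot T'$ are additive in $T$, so they are defined for all
$T\in\Cu(X)$. By \eqref{DT} their supports lie in $\pi^{-1}\supp T$.

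\subsection{Segre currents}
Let $\sigma$ be a tuple of holomorphic functions that generates the ideal sheaf of $Z$
in an open set $\U\subset X$. Locally $\pi^*\sigma=h\sigma'$, where $\sigma'$ is
nonvanishing, and $\theta_\sigma:=dd^c\log|\sigma'|^2$ is a well-defined smooth
semipositive form on $\pi^{-1}\U$. For $T\in\Cu_d(X)$ we define, in $\U$,
\begin{equation}\label{Mdef}
M_0^\sigma\w T=\1_ZT,\qquad
M_k^\sigma\w T=\pi_*(\theta_\sigma^{k-1}\w D\cdot T'),\quad k\ge1,
\end{equation}
and $M^\sigma\w T=\sum_kM_k^\sigma\w T$. These are closed currents on $Z$, and they are
positive if $T$ is.

\begin{prop}\label{reg}
For each kernel $f$ of order $k$, the currents $K_f(\lambda|\sigma|^2)\w T$ have locally
uniformly bounded mass, and
\[
M_k^\sigma\w T=\LIM K_f(\lambda|\sigma|^2)\w T .
\]
In particular, $M^\sigma\w T=\LIM G(\lambda|\sigma|^2)\w T$.
\end{prop}

\begin{proof}
We may assume that $T$ is positive. The case $k=0$ follows by dominated convergence, so
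let $k\ge1$. By \eqref{kill}, the term $\1_ZT$ in $T=\1_ZT+\pi_*T'$ does not contribute.
Let
\[
a(s)=\int_0^sky^{k-1}f(y)\,dy,\qquad F(s)=\int_0^sa(y)\frac{dy}y .
\]
Then $a(s)=1+O(1/s)$ at infinity, so \eqref{key} applies to $F$. With
$s=\lambda|\pi^*\sigma|^2$ and $u=\log s$ we have, outside $D$,
\[
dd^cs=s(\theta_\sigma+du\w d^cu),\qquad
dd^cF(s)=a(s)\theta_\sigma+ks^kf(s)\,du\w d^cu,
\]
and hence
\[
K_f(s)=\theta_\sigma^{k-1}\w\big(dd^cF(s)+(s^kf(s)-a(s))\theta_\sigma\big).
\]
The function $s^kf(s)-a(s)$ is bounded and tends to $-1$ outside $D$. By \eqref{key},
with $\psi=\log|\sigma'|^2$, we conclude that
\[
K_f(s)\w T'=\theta_\sigma^{k-1}\w dd^c\log(1+\lambda|h|^2)\w T'+o(1).
\]
The left-hand side is positive, so it has locally bounded mass. It remains to apply
$\LIM$ and $\pi_*$.
\end{proof}

If $T$ is a generalized cycle and $f=(1+s)^{-k-1}$, then the ordinary limit exists and
is the generalized cycle denoted by $M_k^\sigma\w T$ in \cite[Section~2.5]{aeswy2}. Our
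notation is thus consistent with the one there.

\begin{prop}\label{compare}
Let $\tilde\sigma$ be another tuple that generates the ideal sheaf of $Z$ in $\U$.

\smallskip\noindent
(a) The currents $M_k^\sigma\w T$, $M_k^{\tilde\sigma}\w T$ and, for $k\ge1$,
$\pi_*(\theta^{k-1}\w D\cdot T')$ have the same multiplicities.

\smallskip\noindent
(b) If $T$ is positive and $M_j^\sigma\w T=0$ for $j<k$, then
$M_j^{\tilde\sigma}\w T=M_j^\sigma\w T$ for $j\le k$.
\end{prop}

\begin{proof}
We may assume that $T$ is positive and that $k\ge2$. Let $\tilde\theta$ be
$\theta_{\tilde\sigma}$ or $\theta$. In both cases $\tilde\theta-\theta_\sigma$ is $dd^c$
of a smooth function on $\pi^{-1}\U$. Hence
$\tilde\theta^{k-1}-\theta_\sigma^{k-1}=dd^c\gamma$ for a smooth real form $\gamma$, and
\[
\pi_*(\tilde\theta^{k-1}\w D\cdot T')-M_k^\sigma\w T=dd^cU,\qquad
U=\pi_*(\gamma\w D\cdot T').
\]
The form $\beta=\pi^*\omega_X+\theta_\sigma$ is strictly positive, because
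$(\pi,[\sigma'])$ is an embedding. After shrinking $\U$, the forms
$C\beta^{k-2}\pm\gamma$ are therefore strongly positive for some $C$. Thus
$-S\le U\le S$, where
\[
S=C\pi_*(\beta^{k-2}\w D\cdot T')
=C\sum_{j=1}^{k-1}\binom{k-2}{j-1}\omega_X^{k-1-j}\w M_j^\sigma\w T .
\]
Now (a) follows from Lemma~\ref{zero}. In the situation of (b) we have $S=0$, and the
same holds with $k$ replaced by any smaller index.
\end{proof}

We define the \emph{Segre numbers} $e_k(Z,T,x):=\mult_x(M_k^\sigma\w T)$.

\begin{prop}\label{sum}
If $T$ is closed and positive and $x\in Z$, then $\sum_ke_k(Z,T,x)\ge\mult_xT$.
\end{prop}

\begin{proof}
Choose coordinates $(z,w)$ centered at $x$ such that $Z=\{z=0\}$, and a cutoff function
$\chi$ that is $1$ where $|z|^2+|w|^2\le s_0$. Let $\lambda\ge t>0$. By \eqref{exp}, and
\eqref{fub} in the coordinates $(\sqrt\lambda z,\sqrt tw)$,
\[
\int\chi\,G(t|w|^2)\w G(\lambda|z|^2)\w T\ge\mult_xT\int_0^{ts_0}\frac{s^de^{-s}}{d!}\,ds .
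\]
Apply $\LIM$ in $\lambda$. By Proposition~\ref{reg} and \eqref{kill}, the left-hand side
becomes $\int\chi\,G(t|z|^2+t|w|^2)\w M^z\w T$. Now let $t\to\infty$ and use
\eqref{lelong}.
\end{proof}

\subsection{Local intersection numbers}
Let $Y$ be a compact K\"ahler manifold, which we identify with the diagonal $\Delta$ in
$Y^r$.

\begin{df}\label{eps}
For $T_j\in\Cu(Y)$ of pure dimensions, with $m=\sum_j\dim T_j$, we let
\[
\epsilon_\ell(T_1,\ldots,T_r,x)=e_{m-\ell}(\Delta,T_1\times\cdots\times T_r,x).
\]
\end{df}

For generalized cycles this is the definition in \cite[Section~3]{aeswy2}, and so for
cycles we get Tworzewski's numbers. By Proposition~\ref{reg}, the numbers only depend on
the germs of the $T_j$ at $x$.

Assume that $\iota$ embeds a neighborhood of $x$ in another compact K\"ahler manifold
$\widetilde Y$, and that $\widetilde T_j\in\Cu(\widetilde Y)$ equal $\iota_*T_j$ near
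$\iota(x)$. Generators of the ideal of the diagonal in $\widetilde Y^r$ pull back to
generators of the ideal of $\Delta$, and by Proposition~\ref{reg} the corresponding
Segre currents are related by direct image. Since Lelong numbers are invariant under
embeddings, Proposition~\ref{compare} shows that
$\epsilon_\ell(\widetilde T_1,\ldots,\widetilde T_r,\iota(x))
=\epsilon_\ell(T_1,\ldots,T_r,x)$.

\section{The St\"uckrad-Vogel current in $\P^N$}\label{vogel}

Let now $X=\P^N$, with Fubini-Study form $\omega$, and let $Z$ be the plane defined by a
tuple $\eta$ of linear forms, i.e., sections of $L=\Ok(1)$. In a local frame for $L$ we
can regard $\eta$ as a tuple of functions. The form $\theta_\eta$ does not depend on the
frame, and it represents $c_1(\pi^*L)-c_1(\Ok(D))$. Thus \eqref{Mdef} defines global
currents. Following \cite[Section~4]{aeswy2} we denote them by $M_k^{L,\eta}\w T$, and
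their sum by $M^{L,\eta}\w T$. They depend on $\eta$ only through the Hermitian form
$|\eta|^2$.

\begin{prop}\label{mass}
Let $T\ne0$ be a closed positive current of dimension $d$, let $\widehat T$ be its
pullback to $\C^{N+1}_x\setminus\{0\}$, and let $\kappa$ be the largest integer such
that $(dd^c|\eta|^2)^\kappa\w\widehat T\ne0$. Then
\[
\deg M^{L,\eta}\w T\le\deg T,
\]
with equality if and only if $\kappa\le d$. In that case $\kappa$ is the largest $k$
such that $M_k^{L,\eta}\w T\ne0$.
\end{prop}

\begin{proof}
Let $\delta_{-1}=\deg T$ and $\delta_k=\int\theta_\eta^k\w\pi^*\omega^{d-k}\w T'\ge0$ for
$0\le k\le d$. By Lemma~\ref{divisor}, $D\cdot T'$ is cohomologous to
$(\pi^*\omega-\theta_\eta)\w T'$. Hence
\begin{equation}\label{degrees}
\deg M_k^{L,\eta}\w T=\delta_{k-1}-\delta_k,\qquad 0\le k\le d,
\end{equation}
and so $\deg M^{L,\eta}\w T=\deg T-\delta_d$. It is therefore enough to prove, for
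$0\le k\le d$, that $\delta_k=0$ if and only if $(dd^c|\eta|^2)^{k+1}\w\widehat T=0$.

The first condition means that $\theta_\eta^k\w T=0$ on $\P^N\setminus Z$. By
\eqref{kill} and the Skoda-El~Mir theorem, $(dd^c|\eta|^2)^{k+1}\w\widehat T$ has no mass
on $\{\eta=0\}$. Outside this set let $u=\log|\eta|^2$, so that $dd^cu$ is the pullback
of $\theta_\eta$ and
\begin{equation}\label{polar}
(dd^c|\eta|^2)^{k+1}=|\eta|^{2k+2}\big(dd^cu+(k+1)du\w d^cu\big)\w(dd^cu)^k .
\end{equation}
Thus the first condition implies the second. Conversely, by positivity, the second one
implies that $du\w d^cu\w(dd^cu)^k\w\widehat T=0$. Let $g$ be a test function on $\R$
with integral $1$. Then $g(u)du\w d^cu$ has integral $1$ over each fibre above
$\P^N\setminus Z$. Multiplying by $g(u)$ and taking the direct image, we get
$\theta_\eta^k\w T=0$ on $\P^N\setminus Z$.
\end{proof}

Notice that the degrees \eqref{degrees} do not depend on $\LIM$. If we use
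\eqref{polar} with $\eta=x$ and $k=d$ and integrate over the fibres, we also find that
\begin{equation}\label{gauss}
\int G(|x|^2)\w\widehat T=\deg T\int_0^\infty\frac{s^de^{-s}}{d!}\,ds=\deg T .
\end{equation}

\section{Intersection products on K\"ahler manifolds}\label{kahlersec}

\begin{proof}[Proof of Theorem~\ref{kahler}]
We apply Section~\ref{segre} to $X=Y^r$, $Z=\Delta$ and $T=T_1\times\cdots\times T_r$. By
averaging we may assume that $\theta$ is invariant under permutations of the factors.
The normal bundle of $\Delta$ is $E=TY^{\oplus(r-1)}$, of rank $e=(r-1)n$. Let $\hat c(E)$
be a total Chern form of $E$. In analogy with \cite[Section~3]{asw} we define
\[
T_1\diamond\cdots\diamond T_r=\hat c(E)\w
\Big(\1_\Delta T+\sum_{k\ge1}\pi_*(\theta^{k-1}\w D\cdot T')\Big),
\]
where the second factor is regarded as a current on $Y$. A smooth closed real
$(p,p)$-form on a compact K\"ahler manifold is a difference of closed strongly positive
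forms, so the product is in $\Cu(Y)$. It is multilinear and commutative, and its support
is contained in $\Delta\cap\supp T=\cap_j\supp T_j$.

A current in $\Cu_k(Y)$ has mass $O(s^{2k})$ on balls of radius $s$. Its product with a
smooth closed form of positive degree therefore has multiplicity $0$ at each point. Hence
\eqref{mult} follows from Proposition~\ref{compare}.

Let $q\colon Y^r\to Y$ be the first projection, and let
$\Gamma=\sum_{k=1}^e\pi^*q^*\hat c_{e-k}(E)\w\theta^{k-1}$. The component of dimension
$\rho$ of the product is
\[
q_*\big(q^*\hat c_e(E)\w\1_\Delta T+\pi_*(\Gamma\w D\cdot T')\big).
\]
On $D$, the form $\Gamma$ represents the top Chern class of the quotient of $\pi^*E$ by
$\Ok(D)$. Write $\{\ \}$ for cohomology classes. We use the self-intersection formula
$\{\Delta\}|_\Delta=c_e(E)$ and the key formula $\pi^*\{\Delta\}=\{D\}\cup\{\Gamma\}$,
cf.\ \cite[Proposition~6.7]{Fult}; in cohomology both are standard identities for Thom
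classes. Together with Lemma~\ref{divisor} they show that the class of the component is
\[
q_*\big(\{\Delta\}\cup\{\1_\Delta T+\pi_*T'\}\big)=q_*(\{\Delta\}\cup\{T\})
=\{T_1\}\cup\cdots\cup\{T_r\}.
\]

Finally, consider a generalized cycle $\mu=\tau_*\alpha$ on $X$ with
$\tau(W)\not\subset\Delta$. After a modification of $W$ we have $\tau=\pi\circ\tau'$.
Then $\mu'=\tau'_*\alpha$, and $D\cdot\mu'=\tau'_*([\tau'^*D]\w\alpha)$ by the
Poincar\'e-Lelong formula. For generalized cycles our definition thus reduces to the one
in \cite[Section~3]{asw}.
\end{proof}

\section{The $\bu$-product on $\P^n$}\label{bulletsec}

We use the join construction as in \cite[Section~6]{aeswy2}. Let $N=r(n+1)-1$ and
consider the rational mapping
\[
\P^N\dashrightarrow(\P^n)^r,\qquad[x^1,\ldots,x^r]\mapsto([x^1],\ldots,[x^r]).
\]
Let $\varpi$ and $p$ be the projections of the closure of its graph onto $\P^N$ and
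$(\P^n)^r$. Then $p$ is a $\P^{r-1}$-bundle. For $T_j\in\Cu(\P^n)$ of pure dimensions we
let
\[
T=T_1\times\cdots\times T_r,\qquad J=\varpi_*p^*T .
\]
The \emph{join} $J$ is in $\Cu_d(\P^N)$, where $d=\sum_j\dim T_j+r-1$, and it is positive
for a positive tuple. Locally $p^*T=T\times1$, so $J$ has no mass on the planes
$\{x^j=0\}$. Outside them $\widehat J=\widehat T_1\times\cdots\times\widehat T_r$. By
\eqref{gauss} and \eqref{exp}, therefore,
\begin{equation}\label{degjoin}
\deg J=\prod_1^r\deg T_j .
\end{equation}

Let $\eta$ be a tuple of $(r-1)(n+1)$ linear forms such that
\[
|\eta|^2=\sum_{i<j}|x^i-x^j|^2 .
\]
It defines the join diagonal $\Delta_J=\{x^1=\cdots=x^r\}$, which we identify with
$\P^n$. This identification preserves degrees.

\begin{df}
We let $T_1\bu\cdots\bu T_r=M^{L,\eta}\w J$, regarded as a current on $\P^n$.
\end{df}

To compare with Definition~\ref{eps}, let $\zeta$ be the affine coordinates on, say,
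$\{x_0\ne0\}\subset\P^n$. On the corresponding part of $(\P^n)^r$ we use the coordinates
\[
z=(\zeta^2-\zeta^1,\ldots,\zeta^r-\zeta^1),\qquad w=\zeta^1,
\]
so that $\Delta=\{z=0\}$, and we let $q(z,w)=w$.

\begin{lma}\label{local}
On $\{x_0\ne0\}$, the currents $(T_1\bu\cdots\bu T_r)_\ell$ and $(M^z\w T)_\ell$ have the
same multiplicities. If $T$ is positive and $M^z\w T$ has no components of dimension
larger than $\ell_0$, then these currents are equal for $\ell\ge\ell_0$.
\end{lma}

\begin{proof}
Let $t=(x_0^j/x_0^1-1)_{j=2}^r$. Then $(z,w,t)$ are coordinates near the part of
$\Delta_J$ in question, with $\Delta_J=\{z=t=0\}$ and $J=T\times1$. By \eqref{exp},
\[
G(\lambda|z|^2+\lambda|t|^2)\w J=\big(G(\lambda|z|^2)\w T\big)\times G(\lambda|t|^2).
\]
Both factors have locally bounded mass, and the second one tends to $[t=0]$. Testing on
products of forms in $(z,w)$ and forms in $t$, we get from Proposition~\ref{reg} that
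\[
M^{(z,t)}\w J=(M^z\w T)\times[t=0].
\]
Now apply Proposition~\ref{compare} to the tuples $(z,t)$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The product is multilinear and takes values in $\Cu(\P^n)$. It is commutative and
equivariant, since $|\eta|^2$ is invariant under permutations of the $x^j$ and under the
diagonal action of $U(n+1)$.

The inclusion in (i) is Proposition~\ref{gz}. For generalized cycles, by the comment
after Proposition~\ref{reg}, $M^{L,\eta}\w J$ is the generalized cycle that defines the
product in \cite[Section~6]{aeswy2}. This proves (i).

The product has support in $\Delta_J\cap\supp J=\cap_j\supp T_j$, and \eqref{mult}
follows from Lemma~\ref{local}. This proves (ii).

For a positive tuple $J$ is positive, and hence so is the product. The inequality
\eqref{lower} is Proposition~\ref{sum} applied to $T$ and $\Delta$. Since
$\rho^*=d-\kappa$, the rest of (iv) follows from Proposition~\ref{mass} and
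\eqref{degjoin}.

Since $\rho^*\ge\rho$, (iii) follows from (iv) when the $T_j$ are strongly positive. The
general case then follows from Proposition~\ref{strong} by multilinearity.

It remains to prove (v). Let $A_c(z,w)=(cz,w)$. If the Dinh-Sibony product exists and
equals $S$, then $(A_c)_*T\to q^*S$ as $c\to\infty$. Indeed, this is the definition of
that product, written in local coordinates; see \cite[Sections~4 and~5]{DS18} and
\cite[Section~2]{KV}. Let $f$ be a kernel of order $k$ with compact support. By
Proposition~\ref{reg},
\[
q_*(M_k^z\w T)=\LIM q_*\big(K_f(|z|^2)\w(A_{\sqrt\lambda})_*T\big)
=q_*\big(K_f(|z|^2)\w q^*S\big).
\]
This is $0$ if $k<(r-1)n$, and it is $S$ if $k=(r-1)n$. By Lemma~\ref{local}, the product
has no components of dimension larger than $\rho$, and the one of dimension $\rho$ is
$S$. By (iii) there are no others.
\end{proof}

The next result extends the formulas in \cite[Section~8]{aeswy2} for products with a
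point and with $\P^n$.

\begin{prop}\label{top}
Let $T_j\in\Cu_{d_j}(\P^n)$, $j=1,2$, and let $\nu(x)=\mult_xT_2$. Then $T_1\bu T_2$ is
the sum of $\nu T_1$ and terms of dimension less than $d_1$. If $d_1=0$ or $d_2=n$, then
$T_1\bu T_2=\nu T_1$.
\end{prop}

\begin{proof}
We may assume that the $T_j$ are strongly positive. Let $\phi$ be a test form of bidegree
$(\ell,\ell)$ in $w$. If $\ell>d_1$, then $q^*\phi\w T=0$, and so $(M^z\w T)_\ell=0$. If
$\ell=d_1$ and $f$ is a kernel of order $d_2$ with compact support, then
\[
\int q^*\phi\w K_f(\lambda|z|^2)\w T
=\int_w\Big(\int_\zeta K_f(\lambda|\zeta-w|^2)\w T_2\Big)\,\phi\w T_1 .
\]
By \eqref{fub}, the inner integral is bounded and tends to $\nu(w)$. The first statement
thus follows from Lemma~\ref{local}. If $d_1=0$ there are no other terms. The same holds
if $d_2=n$, since then $\rho=d_1$.
\end{proof}

\section{Dependence on the generalized limit}\label{borelsec}

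The proof of Theorem~\ref{borel} uses potentials that oscillate slowly between two given
ones, an idea that goes back to Kiselman's currents without tangent cones, \cite{Kis}. We
make the oscillation depend additively on a set of integers.

\begin{proof}[Proof of Theorem~\ref{borel}]
Choose a plane $B$ of dimension $d_1+1$ that is transversal to $P$. Then $Z=B\cap P$ has
dimension $m=d_1+d_2-n+1$, and $1\le m<\dim B$. We work on $B$, and regard its
$(1,1)$-currents as currents of dimension $d_1$ on $\P^n$. Let $x=(x_0,\ldots,x_m,z)$ be
homogeneous coordinates on $B$ such that $Z=\{z=0\}$, let $\omega=dd^c\log|x|^2$, and let
$H_i=Z\cap\{x_i=0\}$. If $m=1$ we may assume that $H_0$ is the given point $a$.

On $B\setminus Z$ let
\[
t=1+\log(|x|^2/|z|^2)\ge1,\qquad\vartheta=\omega-dd^ct\ge0 .
\]
Then $-\log t$ is $\omega$-plurisubharmonic. Let $v_i$ be a regularized maximum of
$\log(|x_i|^2/|x|^2)$ and $-\log t$, chosen so that $-\log t\le v_i\le1$. It is smooth on
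$B\setminus Z$ and extends to an $\omega$-plurisubharmonic function on $B$. The closed
positive current $R_i=\omega+dd^cv_i$ has degree $1$ and vanishes near $Z\setminus H_i$.
Thus $\Phi(R_i)$ is nonzero and has support on $H_i$. Since $H_0\cap\cdots\cap H_m$ is
empty, we may assume that $\Phi(R_0)\ne\Phi(R_1)$. Let $\Lambda$ be evaluation on a test
form such that
\begin{equation}\label{normal}
\Lambda\Phi(R_0-R_1)=1 .
\end{equation}
If $m=1$, then $\Phi(R_i)$ is the unit mass at the point $H_i$, so \eqref{normal} also
holds for $\Lambda=\mult_a(\ \ )_0$. In either case we must show that $\Lambda\Phi$ is not
Borel on the positive currents.

\smallskip
Let $\chi\ge0$ be a test function on $(-1,1)$ such that $\sum_{j\ge0}\chi(y-j)=1$ for
$y\ge0$. For $A\subset\N=\{0,1,\ldots\}$ let
\[
g_A(t)=\sum_{j\in A}\chi(\log t-j),\qquad\varphi_A=g_A(t)\,v,\qquad v=v_0-v_1 .
\]
We claim that there is a closed positive current $S$ on $B$ such that
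\begin{equation}\label{dom}
S+dd^c\varphi_A\ge0\quad\text{for all }A\subset\N .
\end{equation}
Outside $Z$ we have
\[
dd^c\varphi_A=g_A(R_0-R_1)+vg_A'(\omega-\vartheta)+vg_A''\,dt\w d^ct
+g_A'(dt\w d^cv+dv\w d^ct).
\]
Here $|v|\le1+\log t\le2t^{1/2}$, and $|g_A^{(k)}|\le Ct^{-k}$ for $k=0,1,2$, uniformly in
$A$. Moreover,
\[
\pm t^{-1}(dt\w d^cv+dv\w d^ct)\le t^{-3/2}dt\w d^ct+t^{-1/2}dv\w d^cv .
\]
It follows that $dd^c\varphi_A\ge-C'\Theta$ outside $Z$, where $C'>0$ is independent of
$A$ and
\[
\Theta=\omega+\vartheta+R_0+R_1+t^{-3/2}dt\w d^ct
+t^{-1/2}\sum_{i=0,1}dv_i\w d^cv_i .
\]
Since $t^{-1/2}\le e^{v_i/2}\le2$, we have
\[
\omega-dd^ct^{1/2}\ge\tfrac14t^{-3/2}dt\w d^ct,\qquad
\omega+dd^ce^{v_i/2}\ge\tfrac14t^{-1/2}dv_i\w d^cv_i .
\]
Hence the function $\Psi=v_0+v_1-t-t^{1/2}+e^{v_0/2}+e^{v_1/2}$ satisfies
$7\omega+dd^c\Psi\ge\Theta/4$ outside $Z$. Therefore $4C'\Psi+\varphi_A$ is
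$28C'\omega$-plurisubharmonic on $B\setminus Z$. It is bounded from above, so it extends
to such a function on $B$. This proves \eqref{dom} with $S=4C'(7\omega+dd^c\Psi)$.

\smallskip
By dominated convergence, $A\mapsto S+dd^c\varphi_A$ is a continuous mapping from
$\{0,1\}^\N$ to the closed positive currents. Assume that $\Lambda\Phi$ is Borel on these.
Then
\[
\nu(A):=\Lambda\Phi(dd^c\varphi_A)=\Lambda\Phi(S+dd^c\varphi_A)-\Lambda\Phi(S)
\]
is a Borel function of $A$, and it is finitely additive. If $A$ is finite, then
$\varphi_A$ vanishes near $Z$, and so $\nu(A)=0$. On the other hand $\varphi_\N=v$, so
$\nu(\N)=1$ by \eqref{normal}.

It is classical that there is no such function; we recall the argument. Since $\nu$ is
unaffected by finite changes of $A$, the topological zero-one law,
\cite[Theorem~8.47]{Kec}, shows that $\nu$ equals a constant $c$ on a comeager set. For
$k\ge2$, the mappings $\{1,\ldots,k\}^\N\to\{0,1\}^\N$, $\xi\mapsto\xi^{-1}(i)$, are
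continuous and open. By Baire's theorem there is thus a partition of $\N$ into $k$ sets on
each of which $\nu$ takes the value $c$. Hence $kc=1$ for both $k=2$ and $k=3$, which is a
contradiction.
\end{proof}

\begin{remark}
Let $P$ be a line and $d_1=n-1$. Then the restriction of $v_i$ to $P$ is integrable, so
$R_i\w[P]=[H_i]$ is a classical wedge product. The proof therefore also shows that the
classical intersection number with $P$ at $a$ has no Borel extension to all closed
positive $(1,1)$-currents that is additive and only depends on the germ along $P$.
\end{remark}

\begin{cor}\label{dich}
The $\bu$-product on $\Cu_{d_1}(\P^n)\times\Cu_{d_2}(\P^n)$ is independent of $\LIM$ if
and only if $d_1$ or $d_2$ belongs to $\{0,n\}$.
\end{cor}

\begin{proof}
The if-part follows from Proposition~\ref{top} and commutativity. Assume that
$0<d_1,d_2<n$ and that the product is independent of $\LIM$. By Proposition~\ref{reg}, the
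product commutes with the embeddings $[x]\mapsto[x,0]$. If $d_1+d_2<n$ we can thus replace
$n$ by $d_1+d_2$, so we may assume that $d_1+d_2\ge n$.

Each cluster point of a bounded sequence is its limit along some ultrafilter. Hence the
currents $G(\lambda|\eta|^2)\w J$, formed in local frames for $L$, converge in the ordinary
sense. They depend continuously on $T_1$, and so $T_1\mapsto T_1\bu[P]$ is Borel on the
positive currents. This contradicts Theorem~\ref{borel}.
\end{proof}

\section{Examples}\label{examples}

For two factors, the criterion for equality in \eqref{bezout} reduces to linear algebra.

\begin{ex}
Let $T_1,T_2$ be nonzero closed strongly positive currents of dimensions $d_1,d_2$ on
$\P^n$. The Hermitian form
\[
\xi\mapsto\int e^{-|x|^2}\,i^{(d_j+1)^2}\xi\w\bar\xi\w\widehat T_j
\]
on constant $(d_j+1,0)$-forms is positive semidefinite. It can thus be written as
$\sum_a|\xi(v^j_a)|^2$, where $v^j_a\in\Lambda^{d_j+1}\C^{n+1}$. Let $W(T_j)$ be the span
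of the $v_a^j$. For a variety this is the span of the Pl\"ucker vectors of its projective
tangent spaces.

With $\eta=x^1-x^2$, the integral of $e^{-|x^1|^2-|x^2|^2}$ against the positive measure
$(dd^c|\eta|^2)^{d_1+d_2+2}\w(\widehat T_1\times\widehat T_2)$ is a positive constant times
$\sum_{a,b}|v^1_a\w v^2_b|^2$. By Theorem~\ref{main}, therefore,
\[
\deg(T_1\bu T_2)=\deg T_1\cdot\deg T_2\quad\Longleftrightarrow\quad W(T_1)\w W(T_2)=0 .
\]
If $\rho\ge0$ this holds because $d_1+d_2+2>n+1$. It also holds for any two cones with a
common vertex, whatever their dimensions.
\end{ex}

Our last example explains the definition of a positive tuple.

\begin{ex}\label{weak}
On $\C^4$ there are positive $(2,2)$-forms that are not strongly positive, \cite{HK}. By
duality there are constant positive $(2,2)$-forms $\alpha,\beta$ with $\alpha\w\beta<0$,
and we may take them in the interior of the positive cone. On the abelian variety
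$A=(\C/\mathbb Z[i])^4$, the Chern forms of line bundles span all constant real
$(1,1)$-forms. After a small perturbation and a scaling we may therefore assume that
$\alpha$ and $\beta$ are generalized cycles on $A$.

Embed $A$ in $\P^n$, and let $T_1=\alpha\w[A]$ and $T_2=\beta\w[A]$. These are closed
positive currents. By Proposition~\ref{reg}, locally defined smooth factors can be taken out
of the product, and by Proposition~\ref{top}, $[A]\bu[A]$ is $[A]$ plus terms of lower
dimension. Thus
\[
T_1\bu T_2=\alpha\w\beta\w([A]\bu[A])=\alpha\w\beta\w[A],
\]
which has negative degree. In particular, the statement about effectivity in
\cite[Theorem~1.1]{aeswy2} also needs more than weak positivity of the factors. By
Theorem~\ref{main} it holds when all but one of them are strongly positive.
\end{ex}

\end{document}
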